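\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\NA}{\mathsf{NA}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\E}{\mathbb{E}}

\title{The Adaptivity Gap of Unit-Cost\\ Stochastic Score Classification Is $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A patient is to be placed in a risk class according to how many of $n$ independent binary tests are positive. The probability that each test is positive is known, all tests cost the same, and testing stops once the class is certain. How much is lost by fixing the order of the tests in advance? Gkenosis, Grammel, Hellerstein, and Kletenik showed that the expected cost grows by a factor of at most 4, and later work placed the worst-case factor between $3/2$ and $2$. We prove that it is exactly $3/2$, and give a polynomial-time algorithm that finds an order achieving this factor. We also show that for every $n\ge 19$, the worst-case factor for $n$ tests is exactly $\frac32-\frac{1}{2\lceil n/2\rceil}$.
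\end{abstract}

\section{Introduction}

Suppose a clinic has 12 tests for a disease, and rates a patient's risk as MEDIUM when between 3 and 8 of them are positive. Three positive results and four negative results settle this rating, and the remaining tests can then be skipped. A doctor who watches the results can choose each test so as to look for the kind of result that is still missing. A laboratory working through a printed list cannot. We determine how much worse the best list can be than the best doctor.

This is the Stochastic Score Classification (SSClass) problem of Gkenosis et al.~\cite{GGHK}. Formally, the input consists of probabilities $p_1,\dots,p_n\in(0,1)$ and integers $0=\alpha_1<\dots<\alpha_{B+1}=n+1$, where $B\ge2$. The bits $x_1,\dots,x_n$ are independent, with $\Pr[x_i=1]=p_i$. The \emph{score} is $S=\sum_i x_i$, and $f(x)$ is the index $j$ such that $\alpha_j\le S<\alpha_{j+1}$. A strategy tests bits one at a time, until all ways of filling in the untested bits give the same value of $f$. We study the \emph{unit-cost} problem, in which the cost is the number of tests. An \emph{adaptive} strategy may use earlier outcomes to choose the next test, while a \emph{non-adaptive} strategy follows a fixed permutation. We write $\OPT$ and $\NA$ for the minimum expected costs of the two kinds of strategy. The \emph{adaptivity gap} is the supremum of $\NA/\OPT$ over all instances.

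The case $B=2$ is the evaluation of a $k$-of-$n$ function, for which an optimal adaptive strategy is classical~\cite{BenDov,SB}. For general $B$, Gkenosis et al.~\cite{GGHK} proved that a non-adaptive round robin between the most likely and the least likely bits costs at most $4\,\OPT$. Grammel et al.~\cite{GHKL} lowered the factor to $2$, and to $3/2$ for $k$-of-$n$ functions. Plank and Schewior~\cite{PS} gave $k$-of-$n$ instances on which $\NA/\OPT$ tends to $3/2$. This left the gap between $3/2$ and $2$ (cf.~\cite{DK}).

More is known for the Unanimous Vote function, whose classes are $\{0\}$, $\{1,\dots,n-1\}$, and $\{n\}$. Duman Keles et al.~\cite{DK} gave an exact non-adaptive algorithm for it and showed that its gap is $1.2\pm o(1)$. Their analysis also gives $\NA\le\OPT+1$ for this function; see Brody et al.~\cite{BDHL}. For general $B$, Nielsen et al.~\cite{NRS} gave a polynomial-time approximation scheme with respect to $\NA$, which does not bound the gap. Constant factors are also known for arbitrary costs~\cite{PS,Liu} and for weighted scores~\cite{GGN}.

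\section{Results and open questions}

Our main result (Theorem~\ref{thm:main}) is a deterministic polynomial-time algorithm that outputs a permutation of expected cost at most $\frac32\OPT$. Thus the adaptivity gap is exactly $3/2$, and arbitrarily many classes produce no larger a gap than two. The algorithm is also a $3/2$-approximation for the adaptive problem. The same statements hold for symmetric Boolean functions, since evaluating one amounts to identifying the maximal interval of scores on which it is constant.

We then refine the bound in two ways. Theorem~\ref{thm:exact} gives the exact gap for each number of tests $n\ge19$. Theorem~\ref{thm:profile} gives the largest possible value of $\NA-\OPT$, up to lower-order terms, for each value of $\OPT/n$. It shows that $\NA/\OPT$ tends to 1 whenever $\OPT\to\infty$ and $\OPT=o(n)$.

Round robin cannot give these results, because half of its tests may be wasted. Our permutations start at one position in the sorted list of bits and grow outward. The analysis has two parts. First, testing in increasing or in decreasing order of $p_i$, whichever is better, costs at most $(n+\OPT)/2$. This suffices when $\OPT\ge n/2$. Otherwise one class contains more than half of the scores. For that class we choose between the two directions of growth at random, so that the outcomes are independent tosses of a coin whose bias we select. The imitation ends when we reach an end of the list. From then on, we have tested exactly the bits that one of the two sorted orders would have tested, and we can charge the cost to $\OPT$.

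The plan of balancing the two outcomes and then committing to one sorted order appears, for the Unanimous Vote function, in the Truncated Round Robin of~\cite{GGHK} and the greedy algorithms of~\cite{DK,BDHL}. Those algorithms take bits from the ends of the list. Growing outward is what removes the penalty for committing.

Some questions remain. We expect the formula of Theorem~\ref{thm:exact} to hold for $n\le18$ as well, but there we prove only that the gap lies between that value and $3/2$. We also do not know the best constant in front of the square root in Theorem~\ref{thm:profile}.

\section{Table of Results}

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
unit costs, any $B$ & earlier work & this paper\\ \hline
adaptivity gap & $\le4$~\cite{GGHK}; in $[\frac32,2]$~\cite{PS,GHKL} & $\frac32$ [Sec.~\ref{sec:main}]\\ \hline
computed order vs.\ $\OPT$ & $4$~\cite{GGHK}; $2$~\cite{GHKL} & $\frac32$ [Sec.~\ref{sec:main}]\\ \hline
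gap for $n\ge19$ tests & $\le 2$~\cite{GHKL} & $\frac32-\frac1{2\lceil n/2\rceil}$ [Sec.~\ref{sec:sharp}]
\end{tabular}
\end{center}

\section{Further definitions and background}

We number the bits so that $p_1\ge\dots\ge p_n$. The two \emph{sorted orders} are $\sigma^1=(1,\dots,n)$ and $\sigma^0=(n,\dots,1)$. We write $C(\mathcal A,x)$ for the number of tests that strategy $\mathcal A$ performs on $x$.

\emph{Block} $j$ is the set $M^j=\{x:f(x)=j\}$. Its \emph{quotas} are $a_j=\alpha_j$ and $z_j=n+1-\alpha_{j+1}$, and we let $m_j=a_j+z_j$. On $x\in M^j$, a strategy stops exactly when it has seen at least $a_j$ ones and at least $z_j$ zeros. So it performs at least $m_j$ tests. If $i<j$ then $z_i\ge n+1-a_j$, and if $i>j$ then $a_i\ge n+1-z_j$. Hence
\begin{equation}\label{eq:others}
m_i\ge n-w_j\quad\text{for all }i\ne j,\qquad\text{where } w_j=\max\{a_j,z_j\}-1 .
\end{equation}
When a block is fixed, we drop its index and write $M,a,z,m,w$.

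For $x\in M^j$, let $T_1(x)\ge0$ be the number of tests that $\sigma^1$ needs to find $a_j$ ones, and let $T_0(x)\ge0$ be the number that $\sigma^0$ needs to find $z_j$ zeros. Define
\[
\Lambda(x)=\max\{m_j,\,T_1(x),\,T_0(x)\}.
\]

Both $\OPT$ and $\NA$ are minima of finitely many polynomials in the $p_i$, so they are continuous on $[0,1]^n$. In lower-bound examples we may therefore use \emph{sure ones} ($p_i=1$) and \emph{sure zeros} ($p_i=0$). Such bits must still be tested to count toward a quota.

\section{A $3/2$-approximation for unit-cost problems}\label{sec:main}

\subsection{Interval Orders}

A permutation of $\{1,\dots,n\}$ is an \emph{interval order} if each of its prefixes is a set of consecutive integers. Both sorted orders are interval orders. Algorithm~\ref{alg:dp} finds the best interval order, whose expected cost we denote by $\ALG$.

\begin{algorithm}[ht]
\caption{Best Interval Order}\label{alg:dp}
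\begin{algorithmic}
\STATE Create a node for each interval $I\subseteq\{1,\dots,n\}$, including $\emptyset$
\FOR{each interval $I$}
\STATE Let $U(I)\gets\Pr[\text{the bits in $I$ do not determine $f$}]$
\STATE Add an arc of length $U(I)$ from $I$ to each interval $I'\supset I$ of size $|I|+1$
\ENDFOR
\STATE Find a shortest path from $\emptyset$ to $\{1,\dots,n\}$
\RETURN the bits in the order in which this path adds them
\end{algorithmic}
\end{algorithm}

An order with prefixes $I_0,\dots,I_n$ performs more than $t$ tests with probability $U(I_t)$. Its expected cost is thus $\sum_{t<n}U(I_t)$, the length of its path. The distribution of the number of ones in $I$ can be computed in $O(n)$ operations from that of an interval with one element fewer, and it yields $U(I)$ in $O(n)$ more. So the algorithm uses $O(n^3)$ arithmetic operations, on numbers of polynomial length.

\begin{theorem}\label{thm:main}
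On every unit-cost SSClass instance, Algorithm~\ref{alg:dp} outputs a non-adaptive strategy with $\ALG\le\frac32\OPT$. The adaptivity gap of the problem is exactly $3/2$.
\end{theorem}

The lower bound on the gap is due to Plank and Schewior~\cite{PS}, and we recall it in Section~\ref{sec:sharp}. To prove the upper bound, we exhibit random interval orders of small expected cost.

\subsection{A Lower Bound on Adaptive Strategies}

Gkenosis et al.~\cite{GGHK} showed that $\E T_1$ and $\E T_0$ are each at most $\OPT$. We need the maximum to be inside the expectation. We begin with a standard fact.

\begin{claim}\label{clm:dom}
If an adaptive procedure tests exactly $t$ distinct bits, the probability that it sees at least $a$ ones is at most $\Pr[x_1+\dots+x_t\ge a]$.
\end{claim}

\begin{proof}
We use induction on $t$, for all $a$ and all sets of bits. The case $t=0$ is trivial. Suppose the first test is $x_i$. By induction, whatever its outcome, it is best to continue with the $t-1$ most likely remaining bits. So some best procedure tests a fixed set of $t$ bits. Replacing these by the $t$ most likely bits can only increase the probability.
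\end{proof}

\begin{lemma}\label{lem:lb}
$\E\Lambda\le\OPT$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be an adaptive strategy. It suffices to show that for each block $M$ and each $0\le t<n$,
\begin{equation}\label{eq:tail}
\Pr[\Lambda(x)>t,\ x\in M]\le\Pr[C(\mathcal A,x)>t,\ x\in M].
\end{equation}
For $t<m$ the right side is $\Pr[x\in M]$, so assume $t\ge m$. Extend $\mathcal A$ arbitrarily so that it always tests all the bits, and let $N$ be the number of ones in its first $t$ tests. On $M$, we have $C(\mathcal A,x)>t$ iff $N<a$ or $t-N<z$. These two events are disjoint because $t\ge a+z$.

The event $N<a$ contains the event $S<a$. It also implies that at least $z$ zeros have been seen, so that $S\le n-z$. Therefore
\[
\Pr[N<a,\ x\in M]=\Pr[N<a]-\Pr[S<a].
\]
This identity holds for every strategy, and by Claim~\ref{clm:dom} its right side is smallest for $\sigma^1$. Hence $\Pr[N<a,\ x\in M]\ge\Pr[T_1>t,\ x\in M]$. Symmetrically, $\Pr[t-N<z,\ x\in M]\ge\Pr[T_0>t,\ x\in M]$. Adding these inequalities gives~\eqref{eq:tail}.
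\end{proof}

\subsection{The Two Sorted Orders}

\begin{lemma}\label{lem:sorted}
For every $x$, $C(\sigma^1,x)+C(\sigma^0,x)\le n+\Lambda(x)$. Consequently,
\begin{equation}\label{eq:half}
\ALG-\OPT\le\frac{n-\OPT}{2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a,z$ be the quotas of the block containing $x$. If $C(\sigma^1,x)=T_1(x)$ or $C(\sigma^0,x)=T_0(x)$, then one cost is at most $\Lambda(x)$ and the other is at most $n$.

Otherwise, $\sigma^1$ stops at its $z$th zero and $\sigma^0$ stops at its $a$th one. Since $x$ has $S$ ones and $n-S$ zeros, $C(\sigma^1,x)\le z+S$ and $C(\sigma^0,x)\le a+n-S$. The sum is at most $n+a+z\le n+\Lambda(x)$.

Taking expectations and applying Lemma~\ref{lem:lb} gives $2\ALG\le n+\OPT$.
\end{proof}

\subsection{Imitating a Coin}

We now construct a random interval order aimed at one block. Fix $\theta\in(0,1)$. Call bit $i$ \emph{high} if $p_i\ge\theta$, and \emph{low} otherwise. Algorithm~\ref{alg:coin} starts between the high bits and the low bits. It never looks at an outcome, so the order $\pi_\theta$ that it produces is non-adaptive.

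\begin{algorithm}[ht]
\caption{The Random Interval Order $\pi_\theta$}\label{alg:coin}
\begin{algorithmic}
\STATE Let $u\gets$ the number of high bits; let $v\gets u+1$
\WHILE{$u\ge1$ \AND $v\le n$}
\STATE With probability $\frac{\theta-p_v}{p_u-p_v}$, append $u$ and let $u\gets u-1$
\STATE Otherwise, append $v$ and let $v\gets v+1$
\ENDWHILE
\STATE Append the remaining bits, in the order $u,u-1,\dots,1$ or $v,v+1,\dots,n$
\end{algorithmic}
\end{algorithm}

The steps made inside the loop are \emph{mixed}, and the later steps are \emph{forced}. Given quotas $a$ and $z$, let $\tau_\theta$ be the number of independent Bernoulli$(\theta)$ trials needed to obtain at least $a$ ones and at least $z$ zeros.

\begin{lemma}\label{lem:coin}
Fix a block $M$ and let $Q=\Pr[x\notin M]$. Then
\[
\E\,C(\pi_\theta,x)\le\OPT+(\E\tau_\theta-m)+Qw .
\]
\end{lemma}

\begin{proof}
Generate $\pi_\theta$ one step at a time, revealing each bit when it is appended, through all $n$ steps. Let $X_t$ be the $t$th value revealed. The unrevealed bits are always independent of the history. Using fresh randomness, define $Y_t$ as follows.
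\begin{itemize}
\item In a mixed step, let $Y_t=X_t$.
\item In a forced step on a low bit $i$, let $Y_t=1$ if $X_t=1$. If $X_t=0$, let $Y_t=1$ with probability $(\theta-p_i)/(1-p_i)$.
\item In a forced step on a high bit $i$, let $Y_t=0$ if $X_t=0$. If $X_t=1$, let $Y_t=1$ with probability $\theta/p_i$.
\end{itemize}
In each case, $Y_t=1$ with probability $\theta$ conditional on everything before step $t$. For a mixed step this is because
\[
\frac{\theta-p_v}{p_u-p_v}\,p_u+\frac{p_u-\theta}{p_u-p_v}\,p_v=\theta .
\]
So the $Y_t$ are independent Bernoulli$(\theta)$ trials. Extend them by independent trials for $t>n$, and define $\tau_\theta$ from this sequence.

We claim that for all $t\le n$,
\begin{equation}\label{eq:couple}
X_1+\dots+X_t\ge\min\{Y_1+\dots+Y_t,\ x_1+\dots+x_t\}.
\end{equation}
If none of the first $t$ steps is a forced step on a low bit, then $X_s\ge Y_s$ for all $s\le t$. If one of them is, then all high bits have been appended, and the first $t$ bits of $\pi_\theta$ are exactly $1,\dots,t$ in some order. This proves~\eqref{eq:couple}. In the same way, the number of zeros among $X_1,\dots,X_t$ is at least the smaller of the numbers of zeros among $Y_1,\dots,Y_t$ and among $x_{n-t+1},\dots,x_n$.

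Let $x\in M$ and $t=\max\{\tau_\theta,\Lambda(x)\}$. If $t\le n$, the two bounds show that $\pi_\theta$ has met both quotas after $t$ tests. So in all cases $C(\pi_\theta,x)\le t$. Since $\tau_\theta\ge m$ and $\Lambda(x)\ge m$, we get
\[
C(\pi_\theta,x)\le\Lambda(x)+(\tau_\theta-m).
\]
For $x\notin M$, \eqref{eq:others} gives $C(\pi_\theta,x)\le n\le\Lambda(x)+w$. Now take expectations, using $\tau_\theta-m\ge0$ and Lemma~\ref{lem:lb}.
\end{proof}

It remains to choose $\theta$. The next proof uses the mean--variance argument of Scarf~\cite{Scarf}. The resulting $\theta$ has a form similar to the minimax estimate of a binomial proportion~\cite{HL}.

\begin{lemma}\label{lem:theta}
Let $a,z\ge1$, $r=\sqrt{m-1}$, and $\theta=\dfrac{a+r/2}{m+r}$. Then $\E\tau_\theta\le m+r$.
\end{lemma}

\begin{proof}
Let $N$ be the number of ones in the first $m-1$ trials, and let $K=N-a+\theta$. After these trials exactly one quota is unmet. If $N\le a-1$, then $K<0$ and the expected number of further trials is $(a-N)/\theta=1+|K|/\theta$. If $N\ge a$, then $K>0$ and it is $(N-a+1)/(1-\theta)=1+K/(1-\theta)$. Put $s=2\theta-1$, so that $4\theta(1-\theta)=1-s^2$. The two cases combine to give
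\[
\E\tau_\theta-m=\frac{2\,(\E|K|+s\,\E K)}{1-s^2}.
\]
By the choice of $\theta$, $\E K=m\theta-a=-rs/2$. Also $\operatorname{Var}K=r^2(1-s^2)/4$. Hence $\E K^2=r^2/4$, and so $\E|K|\le r/2$. The numerator above is therefore at most $r(1-s^2)$.
\end{proof}

\subsection{Combining the Bounds}

From now on, fix a block $M$ with the smallest value of $m$. Exchanging ones and zeros if necessary, assume $a\ge z$, so $w=a-1$. Let
\[
d=z+1=m-w,\qquad D=n-m-w=n-2m+d,
\]
and let
\[
\ell=\begin{cases}0&\text{if }z=0,\\ \inf_\theta\E\tau_\theta-m&\text{if }z\ge1.\end{cases}
\]
With $Q=\Pr[x\notin M]$, we have
\begin{equation}\label{eq:three}
\ell\le\sqrt{m-1},\qquad \ALG-\OPT\le\ell+Qw,\qquad \OPT\ge m+QD .
\end{equation}
The first inequality is Lemma~\ref{lem:theta}. The second is Lemma~\ref{lem:coin} when $z\ge1$. When $z=0$, it holds because $\sigma^1$ costs $T_1\le\Lambda$ on $M$, and at most $n\le\Lambda+w$ elsewhere. The third holds because every strategy costs at least $m$ on $M$, and at least $n-w$ elsewhere.

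We state the next lemma with a parameter $\eta$ so that it can be reused for Theorem~\ref{thm:exact}. Theorem~\ref{thm:main} needs only $\eta=0$.

\begin{lemma}\label{lem:combine}
Let $0\le\eta\le n$ be such that $C^*=(n+\eta)/2$ is at most $\lfloor n/2\rfloor+1$. Put $g=\frac{n-\eta}{2(n+\eta)}$ and $e=d-\eta$. Suppose that either $m>n/2$, or both
\[
\text{\rm(A)}\quad \ell\le gm
\qquad\text{and}\qquad
\text{\rm(B)}\quad \ell\le\frac{D+e}{4}+\frac{we}{2D}.
\]
Then $\ALG\le(1+g)\OPT$.
\end{lemma}

\begin{proof}
Note that $gC^*=(n-\eta)/4=(n-C^*)/2$. If $\OPT\ge C^*$, then~\eqref{eq:half} gives $\ALG-\OPT\le gC^*\le g\,\OPT$.

Otherwise $m\le\OPT<C^*$, so $m\le n/2$ and $D\ge d\ge1$. By~\eqref{eq:three},
\[
\ALG-\OPT\le F(\OPT),\qquad\text{where } F(y)=\ell+\frac{w(y-m)}{D}.
\]
Since $F$ is affine, it suffices to check $F(y)\le gy$ at $y=m$ and $y=C^*$. At $y=m$ this is (A). For $y=C^*$, we have $C^*-m=(D-e)/2$ and $n-\eta=D+e+2w$. Thus
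\[
F(C^*)=\ell+\frac w2-\frac{we}{2D}
\qquad\text{and}\qquad
gC^*=\frac{D+e}{4}+\frac w2,
\]
and the required inequality is (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:combine} with $\eta=0$, so $g=1/2$ and $e=d$. We may assume $m\le n/2$. If $z=0$, then $\ell=0$ and both conditions hold. Suppose $z\ge1$, so that $D\ge d\ge2$. Condition (A) holds because $\sqrt{m-1}\le m/2$. For (B), the AM--GM inequality gives
\[
\ell\le\sqrt{m-1}\le\frac D4+\frac{m-1}{D}
=\frac D4+\frac{d-1}{D}+\frac wD
\le\frac D4+\frac d4+\frac{wd}{2D}.
\]
The last step uses $(d-1)/D\le(d-1)/d\le d/4$ and $d\ge2$.
\end{proof}

\begin{remark}
A random order of expected cost at most $\frac32\OPT$ can be sampled with $O(n)$ real operations after sorting. If $m>n/2$, use a uniformly random sorted order. Otherwise let $\pi$ be $\sigma^1$ if $z=0$, and $\pi_\theta$ with the $\theta$ of Lemma~\ref{lem:theta} if $z\ge1$. Let $\beta=\max\{0,w/D-1/2\}$. The proof above bounds the expected cost of $\pi$ by $\frac32\OPT+\beta(\OPT-n/2)$. A random sorted order costs at most $\frac32\OPT-(\OPT-n/2)$. So use $\pi$ with probability $1/(1+\beta)$, and a random sorted order otherwise.
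\end{remark}

\section{Sharper bounds on the adaptivity gap}\label{sec:sharp}

\subsection{The Pivot Instances}

We use the instance of Plank and Schewior~\cite{PS}, with some added parameters. Take $k-1$ sure ones, $n-k$ sure zeros, and one \emph{pivot} bit that equals 1 with probability $\rho$. Let $0\le b\le\min\{k-1,n-k\}$, and let $\{b,\dots,k-1\}$ and $\{k,\dots,n-b\}$ be two of the classes.

An adaptive strategy can test the pivot first and then fill the quotas without wasting a test. Hence
\begin{equation}\label{eq:pivotopt}
\OPT=b+\rho k+(1-\rho)(n-k+1).
\end{equation}
The pivot must always be tested. If it is 1, every sure one must be tested, and if it is 0, every sure zero must be tested. So each permutation runs to its last position for at least one value of the pivot, and
\begin{equation}\label{eq:pivotna}
\NA-\OPT\ge\min\{\rho(n-k-b),\ (1-\rho)(k-1-b)\}.
\end{equation}

\subsection{The Gap for a Given Number of Tests}

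\begin{theorem}\label{thm:exact}
For every $n\ge19$, the supremum of $\NA/\OPT$ over unit-cost SSClass instances with $n$ tests is
\[
\frac32-\frac1{2\lceil n/2\rceil}.
\]
\end{theorem}

For the lower bound, which holds for all $n\ge2$, take $k=\lceil n/2\rceil$, $b=0$, and $\rho=(k-1)/(n-1)$. If $n=2k-1$, then $\OPT=k$ and $\NA-\OPT\ge(k-1)/2$. If $n=2k$, then $\OPT=2k^2/(2k-1)$ and $\NA-\OPT\ge k(k-1)/(2k-1)$. In both cases $\NA/\OPT\ge\frac32-\frac1{2k}$. The upper bound is proved in Appendix~\ref{app:exact}.

\subsection{The Gap for a Given Optimal Cost}

Define
\[
\psi(\gamma)=\begin{cases}\frac14\bigl(1-\sqrt{1-2\gamma}\bigr)^2&\text{if }0\le\gamma\le\frac12,\\[2pt] \frac12(1-\gamma)&\text{if }\frac12\le\gamma\le1.\end{cases}
\]

\begin{theorem}\label{thm:profile}
On every unit-cost instance,
\[
\ALG\le\OPT+n\,\psi(\OPT/n)+\sqrt{\OPT}.
\]
For every $\gamma\in(0,1)$ there are instances with $n\to\infty$, $\OPT/n\to\gamma$, and $(\NA-\OPT)/n\to\psi(\gamma)$.
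\end{theorem}

Since $\psi(\gamma)\le\gamma^2$, it follows that $\ALG/\OPT\le1+\OPT/n+1/\sqrt{\OPT}$. Appendix~\ref{app:sqrt} shows that a term of order $\sqrt{\OPT}$ is needed in the theorem.

\begin{proof}
Let $\gamma=\OPT/n$. For $\gamma\ge1/2$ the bound follows from~\eqref{eq:half}. Suppose $\gamma<1/2$, and let $\mu=m/n\le\gamma$. By~\eqref{eq:three} and $w<m$,
\[
\ALG-\OPT\le\sqrt{\OPT}+n\mu Q
\qquad\text{and}\qquad
\gamma\ge\mu+Q(1-2\mu).
\]
The second inequality implies $Q<1/2$, so $s=\sqrt{\mu Q}<1/2$. By AM--GM, it also implies $\gamma\ge2s-2s^2$. Hence $s\le(1-\sqrt{1-2\gamma})/2$, which says that $\mu Q\le\psi(\gamma)$.

For the second statement we use \eqref{eq:pivotopt} and~\eqref{eq:pivotna}. If $\gamma\le1/2$, let $\mu=(1-\sqrt{1-2\gamma})/2$, and take $k=\lceil\mu n\rceil$, $b=0$, and $\rho=1-\mu$. Then $\OPT/n\to2\mu(1-\mu)=\gamma$ and $\NA-\OPT\ge\mu^2n-O(1)$. If $\gamma>1/2$, take $n=2k-1$, $b=\lfloor(\gamma-\frac12)n\rfloor$, and $\rho=1/2$. Then $\OPT=k+b$ and $\NA-\OPT\ge(n-\OPT)/2$.
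\end{proof}

\appendix
\section{Omitted Proofs and Related Material}

\subsection{The Upper Bound in Theorem~\ref{thm:exact}}\label{app:exact}

We first improve on Lemma~\ref{lem:theta} when only one zero is needed.

\begin{claim}\label{clm:z1}
Let $z=1$. If $a=2$ then $\ell\le4/3$, and if $a\ge6$ then $\ell\le\sqrt{a/2}$.
\end{claim}

\begin{proof}
We wait for $a$ ones, and must then wait for a zero only if the first $a$ trials were all ones. Thus
\[
\E\tau_\theta=\frac a\theta+\frac{\theta^a}{1-\theta}.
\]
For $a=2$, take $\theta=2/3$, which gives $\E\tau_\theta=3+4/3$. For $a\ge6$, let $s=\sqrt{2a}$ and $\theta=s/(s+1)$. The first term is $a+\sqrt{a/2}$, and the second is $s(1+1/s)^{-(a-1)}$. Since $m=a+1$, it suffices to show that the second term is at most 1. Using $\ln(1+y)\ge2y/(2+y)$ for $y\ge0$,
\[
(a-1)\ln(1+1/s)\ge\frac{s^2-2}{2s+1}\ge\ln s .
\]
The last inequality holds at $s=\sqrt{12}$, where its sides are $1.261\ldots$ and $1.242\ldots$. It holds for larger $s$ because its left side has derivative greater than $1/2$, and $1/s<1/2$.
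\end{proof}

Let $n\ge19$, $k=\lceil n/2\rceil$, and $\eta=n/(2k-1)$. Then $\eta=1$ for odd $n$ and $\eta=1+\frac1{n-1}$ for even $n$. So $\eta$ is admissible in Lemma~\ref{lem:combine}, and
\[
g=\frac12-\frac1{2k}\ge\frac9{20},\qquad e\ge z-\frac1{n-1}\ge z-\frac1{18},\qquad n-\eta\ge18 .
\]
We must show that $\NA\le(1+g)\OPT$. We may assume $m\le n/2$, so that $D\ge1$ and $w\le(n-2)/2$. Let $R$ denote the right side of (B).

\paragraph{Case 1: $z=0$.}
Here $\ell=0$, so (A) holds. Condition (B) holds because
\[
R\ge\frac14\Bigl(1-\frac1{n-1}\Bigr)-\frac{w}{2(n-1)}\ge0 .
\]

\paragraph{Case 2: $a=z=1$.}
Here $f$ is the Unanimous Vote function, and we argue directly. Since $w=0$, \eqref{eq:three} gives $\NA-\OPT\le1$.

For a second bound we use a round robin, as in~\cite{GGHK}. After its first test, an optimal adaptive strategy continues until it sees the opposite outcome or runs out of bits. So it follows one of two fixed lists. Make the same first test and then alternate between these lists, starting with a uniformly random one and skipping repeats. If the adaptive strategy makes $t\ge1$ further tests, this order makes at most $2t-1/2$ further tests on average. Hence $\NA-\OPT\le\OPT-3/2$. Averaging the two bounds,
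\[
\NA-\OPT\le\frac35+\frac25\Bigl(\OPT-\frac32\Bigr)=\frac25\OPT\le g\,\OPT .
\]

\paragraph{Case 3: $z\ge1$ and $m\ge3$.}
We verify (A) and (B). If $m=3$, Claim~\ref{clm:z1} gives $\ell/m\le4/9$. If $m\ge4$, then $\ell/m\le\sqrt{m-1}/m\le\sqrt3/4$. Both values are less than $9/20$, which proves (A).

For (B), note that $e>0$. By AM--GM, $R\ge e/4+\sqrt{we/2}$, so
\begin{equation}\label{eq:R}
R^2\ge\frac{we}2+\frac e2\sqrt{\frac{we}2}+\frac{e^2}{16}.
\end{equation}
Also $we/2\ge wz/2-1/4$, because $w\le(n-1)/2$. There are four subcases.
\begin{itemize}
\item Suppose $z\le2$ and $a\le5$. Then $w\le4$ and $m\le7$, so
\[
R\ge\frac{D+e}4=\frac{n-\eta-2w}4\ge\frac52>\sqrt6\ge\ell .
\]
\item Suppose $z=1$ and $a\ge6$. Then $e\ge0.94$ and $we/2\ge w/2-1/4\ge9/4$. By~\eqref{eq:R} and Claim~\ref{clm:z1},
\[
R^2\ge\frac w2-0.25+0.705+0.055>\frac{w+1}2=\frac a2\ge\ell^2 .
\]
\item Suppose $z=2$ and $a\ge6$. Then $e\ge1.9$ and $we/2\ge w-1/4\ge4.75$. By~\eqref{eq:R},
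\[
R^2\ge w-0.25+2.07+0.22>w+2=m-1\ge\ell^2 .
\]
\item Suppose $z\ge3$. Then $w\ge2$ and $e\ge2.9$, so $we/2\ge w+e-2\ge2.9$. The middle term of~\eqref{eq:R} therefore exceeds $2.4$, and
\[
R^2\ge w+e+0.4>w+z=m-1\ge\ell^2 .
\]
\end{itemize}
This proves (B) and completes the proof of Theorem~\ref{thm:exact}. \qed

\subsection{The Square Root in Theorem~\ref{thm:profile} Is Needed}\label{app:sqrt}

We scale up the example of~\cite{DK}, which combines a sure bit with fair bits. Let $z\ge1$ be a perfect square and let $n\ge10z$. Take $3z$ sure ones and $n-3z$ fair bits, with three classes, the middle one being $\{3z,\dots,n-z\}$. The middle block has $m=4z$, and each of the other two requires more than $7z$ tests. In particular $\OPT\ge4z$.

Consider the adaptive strategy that tests fair bits until it has $z$ zeros, and then tests sure ones. With an unlimited supply of fair bits, let $W$ be the number of ones seen before the $z$th zero. It has mean $z$ and variance $2z$. The cost is
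\[
4z+\max\{0,W-3z\}\le4z+\frac{(W-z)^2}{8z},
\]
whose expectation is at most $4z+1/4$. The actual supply runs out only if $W-z>n-5z\ge n/2$. By Chebyshev's inequality this has probability at most $8z/n^2$, and the cost is then at most $n$. Hence $\OPT\le4z+2$.

Now fix a permutation, and let $1\le j\le\sqrt z$. It can finish within $4z+j-1$ tests only if the number of zeros in these tests lies in $\{z,\dots,z+j-1\}$. This requires at least $z$ fair bits among the tests. Each of the $j$ values then has probability at most $1/\sqrt z$, since $\binom Ni2^{-N}\le1/\sqrt N$. Therefore
\[
\NA\ge4z+\sum_{j=1}^{\sqrt z}\Bigl(1-\frac j{\sqrt z}\Bigr)=4z+\frac{\sqrt z-1}{2}.
\]
Taking $n=10z^2$ and $z\to\infty$, we get $\NA-\OPT=\Omega(\sqrt{\OPT})$, while $n\,\psi(\OPT/n)\le\OPT^2/n$ stays bounded.

\end{document}
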